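# When is equivariant cohomology the ring of functions on a zero scheme?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rychlewicz proved that equivariant cohomology is the ring of functions on the zero scheme over the Kostant section, provided that this scheme has the expected dimension. We find the exact hypothesis. Modulo nilpotent functions, the two rings are isomorphic if and only if the zero scheme has the expected dimension over the complement of a set of codimension two. The higher cohomology of the zero scheme is then supported exactly where the dimension is too large, which gives the converse of Rychlewicz's theorem. The same results hold for equivariant K-theory and fixed-point schemes. In particular, Hausel's K-theory conjecture for regular actions is false.

## 1. Introduction

We work over $\mathbb C$. Throughout, $X$ is a connected smooth projective variety of dimension $n$ with an action of a connected linear algebraic group $G$. We write $\mathbb C[Y]=\Gamma(Y,\mathcal O_Y)$.

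### 1.1. Previous results

An element is *regular* if its centraliser has dimension $\operatorname{rk}G$. The group $G$ is *principally paired* if there is a nontrivial homomorphism from the Borel subgroup of $\mathrm{SL}_2$ to $G$ that sends the standard nilpotent to a regular element $e\in\mathfrak g$. Reductive groups and their parabolic subgroups are examples. Such a group has a Kostant section $S\subset\mathfrak g$ [HR]. Let $Z\subset S\times X$ be the zero scheme of the vector field of the action.

* Hausel and Rychlewicz [HR], extending Brion and Carrell [BC], proved that $Z\cong\operatorname{Spec}H_G^*(X)$ if the action is *regular*, meaning that $e$ has a single zero. They also identified equivariant cohomology with the functions on the zero scheme for *GKM* actions, which are torus actions with finitely many orbits of dimension at most one.
* Rychlewicz [R, Theorem 2.7] proved that $\dim Z=\dim S$ implies $\mathbb C[Z]\cong H_G^*(X)$ and $H^{>0}(Z,\mathcal O_Z)=0$. This covers spherical varieties but not all GKM actions. He asked for the exact condition for the isomorphism. He also asked [R, Problem 2.17] whether (1) the vanishing implies the isomorphism, and whether (2) the two together imply $\dim Z=\dim S$.
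* Let $\operatorname{Fix}_G(X)\subset G\times X$ be the scheme of pairs with $gx=x$. Hausel conjectured that $\mathbb C[\operatorname{Fix}_G(X)]^G\cong K^0_G(X)\otimes\mathbb C$, as $\mathbb C[G]^G$-algebras, for regular actions [R, Conjecture 4.1]. Results of this type are known for partial flag varieties [Hol, L1] and, with the reduced scheme, for GKM actions [R, Theorem 4.2].

There are also general comparison theorems for Koszul hypercohomology and for *derived* fixed-point schemes [CKP, HLP, Ch, L2]. The questions above concern the ordinary schemes.

### 1.2. Setting

Write $G=L\ltimes N$ with $L$ reductive and $N$ unipotent, and fix a maximal torus $T\subset L$. We assume that **some central cocharacter $\lambda$ of $L$ has only positive weights on $\operatorname{Lie}N$.** Every principally paired group has this property (Lemma 2.1).

We treat two cases together.

| | additive case | multiplicative case |
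|---|---|---|
| extra assumption | none | $[L,L]$ simply connected |
| $\mathbf G\supset\mathbf T$ | $\mathfrak g\supset\mathfrak t$ | $G\supset T$ |
| $H$ | $H^*_G(X;\mathbb C)$ | $K^0_G(X)\otimes\mathbb C$ |
| $R$ | $H^*_G(\mathrm{pt};\mathbb C)$ | $K^0_G(\mathrm{pt})\otimes\mathbb C$ |
| $Z_{\mathbf G}\subset\mathbf G\times X$ | zero scheme of the action vector field | $\operatorname{Fix}_G(X)$ |

Let $\chi:\mathbf G\to\mathfrak c=\operatorname{Spec}R$ be the adjoint quotient. A *section* is a closed subvariety $S\subset\mathbf G$ that consists of regular elements and maps isomorphically onto $\mathfrak c$. Kostant and Steinberg sections are examples.

Let $M$ be either $\mathbf G$ or a section, and let $\pi:Z\to M$ be the restriction of $Z_{\mathbf G}$ to $M$. Put
$$H_M=H\otimes_R\mathbb C[M],\qquad A=\mathbb C[Z]/(\text{nilradical}).$$
For a section, $H_M=H$.

Every irreducible component of $Z$ has dimension at least $\dim M$. The *excess locus* $\Sigma\subset M$ is the union of the images of the components of larger dimension. It is closed.

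Consider the following condition on the action.

> **(★)** The set $X^T$ is finite. Moreover, for every closed subgroup $\Gamma\subset T$ of codimension one, there is a unipotent $u\in G$ commuting with $\Gamma$ such that $\dim(X^\Gamma\cap X^u)\le1$. In the additive case this is required only for connected $\Gamma$.

For a torus, (★) is the GKM condition.

### 1.3. New results

**Theorem A.** *The following are equivalent.*

* *(a) Condition (★) holds.*
* *(b) $\Sigma$ is empty or has codimension at least two in $M$.*
* *(c) $A\cong H_M$ as $\mathbb C[M]$-algebras.*

*For $M=\mathbf G$ they are also equivalent to:*

* *(d) $A^G\cong H$ as $R$-algebras.*

*When they hold, the isomorphisms are given by the natural map $\rho$ of §3, which is graded in the additive case. Moreover, with no reduction, $\Gamma(\pi^{-1}(M\setminus\Sigma),\mathcal O_Z)\cong H_M$.*

**Theorem B.** *If (★) holds, then*
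$$\Sigma=\bigcup_{i>0}\operatorname{Supp}H^i(Z,\mathcal O_Z).$$
*More precisely, each irreducible component $D$ of $\Sigma$ lies in the support of $H^i(Z,\mathcal O_Z)$ for some $0<i<\operatorname{codim}D$.*

*For an arbitrary action,*
$$\dim Z=\dim M\iff \mathbb C[Z]\cong H_M\text{ as }\mathbb C[M]\text{-algebras and }H^{>0}(Z,\mathcal O_Z)=0 .$$

For the Kostant section, the implication "$\Rightarrow$" is Rychlewicz's theorem. The implication "$\Leftarrow$" answers his question (2).

**Theorem C.**

1. *If $G$ is a torus, then $Z$ is reduced, and $\mathbb C[Z]\cong H$ as $R$-algebras if and only if the action is GKM.*
2. *Question (1) of [R, Problem 2.17] has a negative answer, even when $X^T$ is finite.*
3. *Hausel's conjecture fails for the regular action of $\mathrm{SL}_2$ on $\mathbb P(\operatorname{Sym}^d\mathbb C^2)$, for every $d\ge4$. It also fails for the reduced fixed-point scheme.*
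4. *There is an action of a principally paired group that satisfies the additive condition (★), but for which $\mathbb C[Z]$ over the Kostant section is not reduced.*

By part 4, the passage from $\mathbb C[Z]$ to $A$ in Theorem A cannot be omitted in general. It is unnecessary when $G$ is a torus or $\Sigma=\emptyset$. We do not give a general criterion for $\mathbb C[Z]$ to be reduced. Section 6 gives natural actions covered by Theorem A and by none of the earlier theorems on ordinary zero schemes.

**Method.** By Poincaré duality, $H_M=A$ exactly when the localisation sum of every function on $Z$ is regular on $M$. The residue theorem, used as in Carrell–Lieberman [CL], gives regularity off $\Sigma$. The main step is a converse, Proposition 4.2, which shows that an excess component over a divisor forces a pole. That proposition was suggested by Bruns's vanishing theorem for products in Koszul homology [Br] and by the Hochster–Huneke vanishing theorem for maps of Tor. Its proof uses neither.

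## 2. Preliminaries

**Lemma 2.1.** *A principally paired group has a cocharacter $\lambda$ as in §1.2.*

*Proof.* Choose a Borel subgroup $T\ltimes U$ with $e\in\mathfrak u$, and a Levi subgroup $L\supset T$. The kernel of $\operatorname{ad}e:\mathfrak t\oplus\mathfrak u\to\mathfrak u$ has dimension at most $\dim T$, so this map is onto. Hence $t\mapsto[t,e]$ maps $\mathfrak t$ onto
$$\mathfrak u/[\mathfrak u,\mathfrak u]=\mathfrak u_L/[\mathfrak u_L,\mathfrak u_L]\ \oplus\ \mathfrak n/[\mathfrak u,\mathfrak n],\qquad \mathfrak u_L=\mathfrak u\cap\mathfrak l .$$
The $T$-weights of this space are therefore linearly independent.

Choose $\lambda$ to vanish on the weights of the first summand, which are the simple roots of $L$, and to be positive on those of the second. Then $\lambda$ is central in $L$. It is positive on $\mathfrak n$, because lifts of the second summand generate $\mathfrak n$ as an ideal of $\mathfrak u$. ∎

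We use three standard facts.

**(F1)** We have $\mathbb C[\mathbf G]^G=\mathbb C[\mathbf G]^L=R$, and $\mathfrak c$ is smooth. The map $\chi$ is flat and surjective. Its fibres are irreducible varieties with rational singularities. Two elements lie in the same fibre exactly when their semisimple parts are conjugate. The closure of every conjugacy class meets $\mathbf T$.

For reductive groups these are results of Kostant and Steinberg [Kos, St1]. Rationality follows from [He], since each fibre is a homogeneous bundle of nilpotent cones. In general, $\mathbf G$ is the product of its analogue for $L$ with an affine space, and $\lambda$ contracts the second factor. The existence of $\lambda$ also gives $\mathfrak g^T=\mathfrak t$.

**(F2)** If $S$ is a section, the conjugation map $G\times S\to\mathbf G$ is smooth. Indeed, the tangent space to the orbit of $s\in S$ has codimension $\dim S$ and is killed by $d\chi$, which is injective on $T_sS$. The pullback of $Z_{\mathbf G}$ along this map is $G\times Z_S$.

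**(F3)** Let $H_T$ and $R_T$ be the analogues of $H$ and $R$ for $T$. Then $R_T$ is finite free over $R$, and $H_T=H\otimes_RR_T$. For K-theory see [St2] and [Me, Proposition 31]. The unipotent radical affects neither theory.

We also use the localisation theorem and the localisation formula in both theories [AF, CG].

For a character $\alpha$ of $T$, let $\bar\alpha\in R_T$ be $d\alpha$ in the additive case and $\alpha-1$ in the multiplicative case. For an isolated fixed point $p$, put $J_p=\prod\bar\alpha$, where $\alpha$ runs over the weights of $T_pX$.

**Lemma 2.2.**

1. *If $H$ is reduced, or merely $H\otimes_R\operatorname{Frac}R$ is reduced, then $X^T$ is finite.*
2. *If $X^T$ is finite, then $H$ is a projective $R$-module of rank $|X^T|$. The formula $I(a)=\sum_{p\in X^T}a|_p/J_p$ defines an $R$-linear map $I:H\to R$, and the pairing $(a,b)\mapsto I(ab)$ is perfect.*

*Proof.* (1) Let $F=\operatorname{Frac}R_T$. The hypothesis implies that $H\otimes_RF$ is reduced. By localisation, this ring is $H^*(X^T)\otimes F$, respectively $K^0(X^T)\otimes F$. The class of a point on a positive-dimensional component of $X^T$ would be a nonzero element of square zero.

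(2) By the localisation formula, $I(a)$ is the pushforward to a point of $a$, respectively of $a\cdot[\omega_X]$. The class $[\omega_X]$ is a unit. By (F3) and faithful flatness, it suffices to show that $H_T$ is free of rank $|X^T|$ and that its pushforward pairing is perfect.

Take the attracting and repelling Białynicki-Birula cells $C_p^\pm$ of a general cocharacter. The closures of the cells of either family give a basis of $H_T$. Order the fixed points by the weights of an ample line bundle, compatibly with the flow. For $p\ne q$, the closures of $C_p^+$ and $C_q^-$ are disjoint unless $p<q$. For $p=q$ they meet only at $p$, transversally. The pairing between the two bases is therefore unitriangular. ∎

## 3. The comparison map

In this section $X^T$ is finite.

Let $\Delta$ be the product of all the $J_p$ and of the $\bar\alpha$ for the weights $\alpha$ of $\mathfrak g/\mathfrak t$. It is a nonzero element of $R$. A superscript $\circ$ denotes the locus $\Delta\neq0$.

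An element $t\in\mathbf T^\circ$ has connected centraliser $T$. By Jordan decomposition, every $m\in M^\circ$ is therefore conjugate to such a $t$. The scheme $X^t$ is smooth, and each of its components contains a point $p\in X^T$. That point is isolated in $X^t$ because $J_p(t)\ne0$. Thus $X^t=X^T$.

For $(m,x)\in Z$, let $J(m,x)$ be $\det(m\mid T_xX)$ in the additive case and $\det(m-1\mid T_xX)$ in the multiplicative case. This is the Jacobian of the $n$ local equations of the fibre $Z_m$. It is invertible on $Z^\circ$, so $Z^\circ\to M^\circ$ is finite étale.

**Lemma 3.1.** *A function on $Z$ that vanishes on $Z^\circ$ is nilpotent. Hence $A\subset\mathbb C[Z^\circ]$.*

*Proof.* The values of a function are constant on each connected component of a fibre $Z_m$. It suffices to show that every such component meets the closure of $Z^\circ$. By (F2) we may take $M=\mathbf G$.

Write the Jordan decomposition as $m=su$, respectively $m=s+\log u$. The fixed locus of a connected unipotent group on a connected projective variety is connected [Hor]. So the connected components of $Z_m$ are the sets $Y^u$, where $Y$ runs over the components of $X^s$.

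Let $B$ be a Borel subgroup of $Z_G(s)^0$ containing $u$. It has a fixed point $p\in Y^u$. Put $\mathbf B=B$, respectively $\mathbf B=\operatorname{Lie}B$. Then $m\in\mathbf B$, and $\mathbf B\times\{p\}$ is an irreducible subvariety of $Z$. It meets $Z^\circ$ because $B$ contains a maximal torus of $G$. ∎

Let $a\in H$ and $(m,x)\in Z^\circ$. Conjugate $(m,x)$ to a pair $(t,p)\in\mathbf T^\circ\times X^T$, and set
$$\rho(a)(m,x)=a|_p(t).$$
For an equivariant vector bundle $\mathcal E$ this gives, in the two cases,
$$\rho(\operatorname{ch}_k\mathcal E)(m,x)=\tfrac1{k!}\operatorname{tr}(m^k\mid\mathcal E_x),\qquad \rho([\mathcal E])(m,x)=\operatorname{tr}(m\mid\mathcal E_x).\tag{3.1}$$
The right-hand sides are regular functions on all of $Z$, and they do not depend on any choice.

The classes in (3.1) generate $H$ over $R$. In K-theory this is clear. In cohomology we may replace $G$ by a finite cover with $[L,L]$ simply connected. The cell decomposition and (F3) then show that $K_G^0(X)\otimes\mathbb C\to K^0(X)\otimes\mathbb C\cong H^*(X)$ is onto, and the graded Nakayama lemma applies.

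We obtain a homomorphism of $\mathbb C[M]$-algebras
$$\rho:H_M\longrightarrow A .$$
For $M=\mathbf G$ it sends $H$ into $A^G$. By (3.1) it agrees with the maps of [HR, R], and in the additive case it is graded.

Define the *residue*
$$\operatorname{Res}:\mathbb C[Z^\circ]\to\mathbb C[M^\circ],\qquad \operatorname{Res}(f)(m)=\sum_{x\in Z_m}\frac{f(m,x)}{J(m,x)} .$$
Then $\operatorname{Res}\rho(a)=I(a)\in\mathbb C[M]$ for all $a\in H_M$.

**Lemma 3.2.**

1. *The map $\rho$ is injective, and it is an isomorphism over $M^\circ$.*
2. *It is onto if and only if $\operatorname{Res}(A)\subset\mathbb C[M]$.*
3. *A $\mathbb C[M]$-algebra that properly contains $H_M$ is not isomorphic to $H_M$. The same holds for $R$-algebras and $H$.*

*Proof.* (1) At $m\in M^\circ$, the perfect pairing on the fibre of $H_M$ factors through $\mathbb C[Z_m]$. So $\rho$ is injective on this fibre, and it is bijective by dimension. Since $H_M$ is torsion-free, $\rho$ is injective.

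(2) Suppose $\operatorname{Res}(A)\subset\mathbb C[M]$, and let $f\in A$. By perfectness there is $a\in H_M$ with $\operatorname{Res}(f\rho(b))=I(ab)$ for all $b\in H_M$. By (1), $f=\rho(a)$ on $Z^\circ$, and hence in $A$. The converse is clear.

(3) An isomorphism would give an injective, non-surjective algebra endomorphism of $H_M$. At the generic point of $M$ this is an automorphism of a finite étale algebra, so it has finite order. A power of the endomorphism is then the identity, a contradiction. The same proof applies to $H$. ∎

## 4. Residues and excess components

We use Grothendieck duality [Ha], and we write $\pi$ also for the projection $M\times X\to M$.

Define $q:E\to X$, a section $i$ of $q$, and a map $\gamma:M\times X\to E$ over $X$ as follows.

* In the additive case, $E=TX$, $i$ is the zero section, and $\gamma$ is the action vector field.
* In the multiplicative case, $E=X\times X$, $q$ is the first projection, $i$ is the diagonal, and $\gamma(m,x)=(x,mx)$.

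In both cases $i$ has normal bundle $TX$, and $Z=\gamma^{-1}(i(X))$. Put
$$\mathcal K=L\gamma^*\,i_*\mathcal O_X .$$
Locally this is the Koszul complex on $n$ equations for $Z$. It has an augmentation $\varepsilon:\mathcal K\to\mathcal O_Z$. Over $M\setminus\Sigma$ the equations form a regular sequence, so **$\varepsilon$ is an isomorphism over $M\setminus\Sigma$.**

Since $i^!(q^*\omega_X[n])=\mathcal O_X$, there is a trace map $\tau_0:i_*\mathcal O_X\to q^*\omega_X[n]$. Locally it projects the Koszul resolution onto its term of degree $-n$. Thus $Li^*\tau_0$ is an isomorphism on the lowest cohomology sheaf of $Li^*i_*\mathcal O_X$. The inclusion of that sheaf shows that
$$Li^*\tau_0\ \text{ has a right inverse.}\tag{4.1}$$

Let $\tau=L\gamma^*\tau_0:\mathcal K\to \mathrm{pr}_X^*\omega_X[n]=\pi^!\mathcal O_M$. Denote its adjoint by
$$\textstyle\int:\ R\pi_*\mathcal K\to\mathcal O_M .$$

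**Lemma 4.1.** *Suppose that $X^T$ is finite. Then $R\pi_*\mathcal K$ is a finitely generated projective $\mathbb C[M]$-module $P$, placed in degree zero. After fixing the sign of $\tau_0$, we have $\int a=\operatorname{Res}(\varepsilon a)$ for all $a\in P$.*

*Proof.* The complex $R\pi_*\mathcal K$ is perfect and commutes with derived base change, so we may take $M=\mathbf G$. We must show that every derived fibre $R\Gamma(X,\mathcal K_m)$ lies in degree zero. The set of $m$ where this fails is closed and stable under conjugation. By (F1), it suffices to consider $m=t\in\mathbf T$.

In the additive case, $\mathcal K_t$ is a complex with $\Omega_X^j$ in degree $-j$.

In the multiplicative case, the graph of $t$ meets the diagonal in the smooth scheme $X^t$, with excess bundle $\operatorname{coker}(dt-1)\cong TX^t$. The excess intersection formula for Tor sheaves gives $\mathcal H^{-j}(\mathcal K_t)\cong\Omega^j_{X^t}$.

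Both $X$ and $X^t$ are smooth and projective with finitely many $T$-fixed points. They are therefore paved by affine spaces, so their groups $H^k(\Omega^j)$ vanish for $k\ne j$. The hypercohomology spectral sequences give the first claim.

At $m\in M^\circ$, the map $\int$ is the sum of the Grothendieck residues at the points of $Z_m$. These zeros are simple, so the residue of $f$ at $x$ is $f(m,x)/J(m,x)$, up to a universal sign. ∎

The next proposition uses two theorems.

* **Grauert–Riemenschneider vanishing.** If $j:\widetilde Y\to Y$ is a resolution of singularities, then $R^kj_*\omega_{\widetilde Y}=0$ for $k>0$.
* **The Kovács–Bhatt splitting theorem** ([Kov], [Bh, Theorem 2.12]). If a variety $D$ has rational singularities and $g:Y'\to D$ is proper and surjective, then $\mathcal O_D\to Rg_*\mathcal O_{Y'}$ has a left inverse in the derived category.

**Proposition 4.2.** *Replace $M$ by any nonempty affine open subset. Let $Y\subset Z$ be an irreducible closed subvariety with $\dim Y>\dim M$. Assume that $D=\pi(Y)$ has rational singularities. Let*
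$$\theta:\ \mathcal O_D^\vee:=R\mathcal Hom(\mathcal O_D,\mathcal O_M)\to\mathcal O_M$$
*be dual to the quotient map $\mathcal O_M\to\mathcal O_D$. Then there is a morphism $\eta:\mathcal O_D^\vee\to R\pi_*\mathcal K$ with*
$$\textstyle\int\circ\,\eta=\theta\qquad\text{and}\qquad R\pi_*\varepsilon\circ\eta=0 .$$

*Proof.* Let $\widetilde Y$ be a resolution of $Y$, with its map $j:\widetilde Y\to M\times X$. Put $g=\pi j$ and $d=\dim Y-\dim M>0$.

Since $j$ factors through $Z$, the map $\gamma j$ factors through $i$. By (4.1), $Lj^*\tau$ has a right inverse. On perfect complexes there is a natural isomorphism $j^!(-)\cong Lj^*(-)\otimes j^!\mathcal O$. Hence
$$j^!\tau:\ j^!\mathcal K\to j^!\pi^!\mathcal O_M=g^!\mathcal O_M$$
also has a right inverse. The adjoint of this right inverse is a morphism
$$\phi:\ Rj_*\,g^!\mathcal O_M\to\mathcal K ,$$
and $\tau\phi$ is the counit $Rj_*j^!\pi^!\mathcal O_M\to\pi^!\mathcal O_M$.

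We have $g^!\mathcal O_M=\omega_{\widetilde Y}\otimes g^*\omega_M^{-1}[d]$. By Grauert–Riemenschneider vanishing, the source of $\phi$ is a sheaf placed in degree $-d<0$. Such a complex has no nonzero morphism to the sheaf $\mathcal O_Z$. Therefore $\varepsilon\phi=0$.

Now push forward to $M$. By duality, $Rg_*g^!\mathcal O_M=R\mathcal Hom(Rg_*\mathcal O_{\widetilde Y},\mathcal O_M)$. The composite $\int\circ\,R\pi_*\phi$ is the counit for $g$, so it is dual to $\mathcal O_M\to Rg_*\mathcal O_{\widetilde Y}$.

The splitting theorem gives $r:Rg_*\mathcal O_{\widetilde Y}\to\mathcal O_D$ whose composite with $\mathcal O_M\to Rg_*\mathcal O_{\widetilde Y}$ is the quotient map. Take $\eta=R\pi_*\phi\circ r^\vee$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

Each of the conditions implies that $X^T$ is finite. For (c) and (d) this is Lemma 2.2(1). For (b), note that a general element of $M$ is conjugate into $\mathbf T$, so $\dim X^T>0$ would force $\Sigma=M$.

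We therefore assume that $X^T$ is finite. Then $\Sigma$ is disjoint from $M^\circ$. By (F1), every prime divisor of $M$ disjoint from $M^\circ$ is the preimage of a component of $\{\Delta=0\}\subset\mathfrak c$.

**(a) ⇔ (b).** By (F2) and this description of the divisors, condition (b) for a section is equivalent to condition (b) for $\mathbf G$. So take $M=\mathbf G$. A prime divisor $D$ lies in $\Sigma$ exactly when the general fibre of $Z$ over $D$ has dimension at least two.

Let $\Gamma$ be as in (★). In the additive case, call $\operatorname{Lie}\Gamma$ its *wall*. In the multiplicative case, call any component of $\Gamma$ that generates $\Gamma$ a *wall*. One exists because $\Gamma/\Gamma^0$ is cyclic. A wall $\Pi$ gives a prime divisor $D=\chi^{-1}(\chi(\Pi))$, and every prime divisor disjoint from $M^\circ$ arises in this way.

For general $t\in\Pi$ we have $X^t=X^\Gamma$ and $Z_G(t)^0=Z_G(\Gamma)^0$. The fibre $\chi^{-1}(\chi(t))$ consists of the conjugates of the elements $t+\log u$, respectively $tu$, where $u$ is unipotent and commutes with $\Gamma$. The fibre of $Z$ over such an element has underlying set $X^\Gamma\cap X^u$.

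By semicontinuity, the general fibre over $D$ has dimension $\min_u\dim(X^\Gamma\cap X^u)$. The equivalence follows.

**(b) ⇒ (c), (d).** By Lemma 4.1 and Hartogs' theorem, the composite
$$P\xrightarrow{\ \varepsilon\ }\mathbb C[Z]\longrightarrow\Gamma(\pi^{-1}(M\setminus\Sigma),\mathcal O_Z)=\Gamma(M\setminus\Sigma,P)\tag{5.1}$$
is an isomorphism. Hence every $f\in\mathbb C[Z]$ agrees on $Z^\circ$ with $\varepsilon a$ for some $a\in P$. It follows that $\operatorname{Res}f=\int a\in\mathbb C[M]$. By Lemma 3.2, $\rho$ is an isomorphism.

Since $H$ is projective over $R$, taking invariants gives (d).

The last ring in (5.1) is torsion-free, so it embeds in $\mathbb C[Z^\circ]$. It is also a quotient of $\mathbb C[Z]$. By Lemma 3.1 it equals $A$, which proves the final assertion of the theorem.

**(c) ⇒ (b) and (d) ⇒ (b).** Suppose that $\Sigma$ contains a prime divisor $D$. Then $D$ is the image of a component of $Z$ of dimension greater than $\dim M$. It is also the preimage of a prime divisor $\bar D\subset\mathfrak c$.

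Choose $h\in R$ so that $\bar D\cap\{h\ne0\}$ is nonempty and smooth, with ideal generated by one element $v\in R$. We work over $\{h\neq0\}$. The scheme $\{v=0\}\subset M$ is flat over a smooth base, and its fibres have rational singularities. By Elkik's theorem [El] it has rational singularities. Proposition 4.2 therefore provides a morphism $\eta$.

There is an exact triangle
$$\mathcal O_D^\vee\xrightarrow{\ \theta\ }\mathcal O_M\xrightarrow{\ v\ }\mathcal O_M\longrightarrow .$$
Since $\operatorname{Ext}^1(\mathcal O_M,P)=0$, we can write $\eta=a\circ\theta$ with $a\in P[h^{-1}]$. The two identities of Proposition 4.2 become
$$\textstyle(\int a-1)\circ\theta=0,\qquad(\varepsilon a)\circ\theta=0 .$$
By the triangle, $\int a\equiv1\pmod v$, and $\varepsilon a=vf$ for some $f\in\mathbb C[Z][h^{-1}]$. Thus
$$\operatorname{Res}f\ \in\ \frac1v+\mathbb C[M][h^{-1}].\tag{5.2}$$
Multiplying $f$ by a power of $h$ gives an element of $A$ whose residue has a pole along $D$. By Lemma 3.2(2) and (3), condition (c) fails.

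Now let $M=\mathbf G$. The map $\operatorname{Res}$ is equivariant, and $v$ and $h$ are invariant. So applying the Reynolds operator of $L$ to $f$ preserves (5.2). This gives an element of $A^L$ outside $\rho(H)$. By Lemma 3.2(1) and (F1),
$$A^L\subset(H\otimes_R\mathbb C[\mathbf G^\circ])^L=H[\Delta^{-1}],$$
so $A^L=A^G$. By Lemma 3.2(3), condition (d) fails. ∎

### Proof of Theorem B

Assume (★). Off $\Sigma$ we have $R\pi_*\mathcal O_Z=P$, so the higher cohomology is supported on $\Sigma$.

Let $D$ be a component of $\Sigma$, of codimension $k$. Apply Proposition 4.2 on an affine open set where $D$ is smooth and nonempty. Then localise at the generic point of $D$, with residue field $\kappa$. Now $\mathcal O_D^\vee\cong\kappa[-k]$. The map $\theta$ is nonzero, being dual to a nonzero map of perfect complexes. Hence $\eta\ne0$.

By (5.1), $P\to\mathbb C[Z]$ is split injective. So the composite $\kappa[-k]\to P\to\mathbb C[Z]$ is nonzero. It becomes zero in $R\Gamma(Z,\mathcal O_Z)$. It therefore lifts to a nonzero morphism
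$$\kappa[-k]\to C[-1],\qquad C=\operatorname{Cone}\bigl(\mathbb C[Z]\to R\Gamma(Z,\mathcal O_Z)\bigr).$$
Suppose that the localised groups $H^i(Z,\mathcal O_Z)$ vanished for $0<i<k$. Then $C[-1]$ would lie in degrees greater than $k$, and no such morphism could exist. This proves the first part.

If $\dim Z=\dim M$, then $\Sigma=\emptyset$. Theorem A and the first part give the isomorphism and the vanishing.

Conversely, assume the isomorphism and the vanishing. A general fibre of $Z$ is isomorphic to the smooth scheme $X^T$. So the generic fibre is reduced, and hence so is $H\otimes_R\mathbb C(M)$. By Lemma 2.2(1), $X^T$ is finite. By Lemma 3.2(1), $H_M$ is reduced, so $A=\mathbb C[Z]\cong H_M$. Theorem A now gives (★), and the first part gives $\Sigma=\emptyset$. ∎

The last paragraph also proves the following: **$\mathbb C[Z]\cong H_M$ if and only if (★) holds and $\mathbb C[Z]$ is reduced.**

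## 6. Proof of Theorem C, and examples

### 6.1. Tori

Let $G=T$. The non-reduced locus of $Z$ is closed, $T$-stable and proper over $M$. If it is nonempty, it contains a point $(m,p)$ with $p\in X^T$.

A $T$-stable neighbourhood of $p$ has an equivariant étale map to $T_pX$. So near $(m,p)$ the scheme $Z$ is étale over the spectrum of
$$R_T[z_1,\dots,z_n]/(\bar\alpha_1z_1,\dots,\bar\alpha_nz_n)=\bigoplus_{\nu\in\mathbb N^n}\bigl(R_T/(\bar\alpha_i:\nu_i>0)\bigr)z^\nu ,$$
where the $\alpha_i$ are the weights of $T_pX$.

Each ideal $(\bar\alpha_i:\nu_i>0)$ defines a subgroup scheme in characteristic zero, so it is radical. Hence no nonzero homogeneous element is nilpotent, and the ring is reduced. Theorem A now gives C(1).

Let $\mathbb G_m$ act on $\mathbb P^2$ with three distinct weights. The zero scheme is the union of $\{0\}\times\mathbb P^2$ and three disjoint affine lines. The ideal sheaf of the plane is supported on these lines, so $H^{>0}(Z,\mathcal O_Z)=0$. But (★) fails for $\Gamma=1$. This proves C(2).

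### 6.2. Hausel's conjecture

Let $G=\mathrm{SL}_2$ and $X=\mathbb P(\operatorname{Sym}^d\mathbb C^2)$ with $d\ge4$. The action is regular, since $e$ has a single Jordan block.

Let $\Gamma\subset T$ be the subgroup of order four. Its centraliser is $T$, so the only available unipotent element is $u=1$. The weights $d$, $d-4$ and $d-8$ agree on $\Gamma$, so $X^\Gamma$ contains a plane. Thus the multiplicative condition (★) fails, and $\rho(H)\subsetneq A^G$.

Suppose that $\mathbb C[Z]^G\cong H$. Then this ring is reduced. Since $G$ is reductive, it equals $A^G$, which contradicts Theorem A.

The ring $\mathbb C[Z_{\mathrm{red}}]^G$ contains $A^G$. By Lemma 3.2(3) it is not isomorphic to $H$ either. This proves C(3).

The conjecture fails because regularity controls only the connected subgroups $\Gamma$. Theorem A is its corrected form. Theorem B gives two further versions that need no reduction.

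**Corollary 6.1.** *In the multiplicative case:*

1. *If $X$ has finitely many $G$-orbits, for example if $X$ is spherical, then $\mathbb C[\operatorname{Fix}_G(X)]\cong H\otimes_R\mathbb C[G]$. Its ring of invariants is $K_G^0(X)\otimes\mathbb C$.*
2. *If every element of a section $S\subset G$ has finitely many fixed points, then $Z_S\cong\operatorname{Spec}(K^0_G(X)\otimes\mathbb C)$.*

*Proof.* In (1), the part of $\operatorname{Fix}_G(X)$ over each orbit has dimension $\dim G$. In (2), $Z_S$ is finite over $S$. Apply Theorem B. ∎

### 6.3. Nilpotent functions

We prove C(4). Let $Y$ be the toric $\mathbb P^1$-bundle over $\mathbb P^3$ with the Cox coordinates below. A torus $T$ with character lattice $\mathbb Zb\oplus\mathbb Zc$ acts on it with the indicated weights.

| coordinate | $x$ | $y_0$ | $y_1$ | $y_2$ | $z$ | $w$ |
|---|---|---|---|---|---|---|
| bidegree | $(1,0)$ | $(1,0)$ | $(1,0)$ | $(1,0)$ | $(0,1)$ | $(3,1)$ |
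| weight | $0$ | $c-b$ | $c$ | $c+b$ | $0$ | $2c+b$ |

The derivation
$$e=y_0\partial_{y_1}+y_1\partial_{y_2}+xy_1^2z\,\partial_w$$
generates an action of $\mathbb G_a$ that is normalised by $T$ with weight $b$. The group $G=T\ltimes\mathbb G_a$ is principally paired, with $S=e+\mathfrak t$.

Define $Y'$ in the same way, with $c$ replaced by $c'=c+7b$. Put $X=Y\times Y'$.

*Condition (★) holds.* At the toric fixed points of $Y$ with $x\ne0$, the tangent weights are $c-b$, $c$, $c+b$ and $\pm(2c+b)$. At the other toric fixed points they are two nonzero multiples of $b$, together with $-(c+kb)$ and $\pm(c+(3k-1)b)$, for some $k\in\{-1,0,1\}$.

So at each of these points, the weights not proportional to $b$ are proportional to forms $c+sb$ with distinct $s\in[-4,2]$. For $Y'$ the range is $[3,9]$.

Every component of the fixed locus of a subtorus of $T$ contains a toric fixed point. Hence $X^T$ is finite, and $\dim X^\Gamma\le1$ for every one-dimensional subtorus $\Gamma\ne\ker b$.

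For $\Gamma=\ker b$, the components of $Y^\Gamma$ and $(Y')^\Gamma$ are points and planes. On each plane $e$ acts by a single Jordan block. So $e$ has finitely many zeros on $X^\Gamma$.

*There is a nonzero nilpotent function.* In the chart $x=z=1$ of $Y$, the zero scheme has equations
$$(c-b)y_0=cy_1+y_0=(c+b)y_2+y_1=(2c+b)w+y_1^2=0 .$$
Put $y=y_2$, $F=c(c^2-b^2)$, $\ell=2c+b$ and $Q=(c+b)^2$, and use primes for $Y'$. Then $Z$ has an affine open subset with coordinate ring
$$\mathbb C[b,c,y,w,y',w']/(Fy,\ F'y',\ \ell w+Qy^2,\ \ell'w'+Q'y'^2).$$

The cubics $F$ and $F'$ are coprime. So $\Lambda=\mathbb C[b,c]/(F,F')$ is a graded Artinian Gorenstein ring, with a socle generator $\sigma$ of degree $4$. Since $F$ and $F'$ kill $yy'$, the element $f=\sigma yy'$ is well defined. It is killed by $b$ and $c$. It is nonzero, as one sees in the quotient $\Lambda[y,y']/(y^2,y'^2)$, where $w=w'=0$.

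We have $\ell\ne0$ in $\Lambda_1$ and $Q\notin\ell\Lambda_1$. Gorenstein duality therefore gives $g_3\in\Lambda_3$ and $g_2\in\Lambda_2$ with
$$\ell g_3=\sigma,\quad Qg_3=0,\qquad \ell g_2=0,\quad Qg_2=\sigma .$$
Multiplying the relation $\ell w+Qy^2=0$ by $g_3yy'$ and by $g_2yy'$ gives $wf=y^2f=0$. In the same way, $w'f=y'^2f=0$.

Thus $f$ is supported at a single closed point, and $f^2=0$. Its extension by zero is a nonzero nilpotent element of $\mathbb C[Z]$. This completes the proof of Theorem C. ∎

### 6.4. Cubic hypersurfaces

Let $G=\mathrm{GL}_k$ act on $X=\mathbb P(\operatorname{Sym}^3\mathbb C^k)$. Then $X^T$ is finite. For $\Gamma=\ker\psi$, each component of $X^\Gamma$ is spanned by the monomials whose exponents lie in one coset of $\mathbb Z\psi$. We may assume that the coordinates of $\psi$ sum to zero, since otherwise $X^\Gamma=X^T$.

* If $\psi$ is a root, these monomials span an irreducible representation of the corresponding $\mathrm{SL}_2$. A nontrivial element of the root subgroup then has finitely many fixed points on $X^\Gamma$.
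* Otherwise, the positive coordinates of $\psi$ sum to at least $2$. A coset then contains at most two cubic monomials, so $\dim X^\Gamma\le1$.

Thus (★) holds in both cases. Theorem A recovers both the equivariant cohomology and the equivariant K-theory of $X$, for every $k$.

The Jordan blocks of $e$ on $\operatorname{Sym}^3\mathbb C^k$ have size at most $3k-2$. Over the Kostant section, for $k\ge16$, this gives
$$\dim Z\ \ge\ \binom{k+2}{3}\Big/(3k-2)-1\ >\ k=\dim S .$$
So Rychlewicz's theorem does not apply. The action of the maximal torus is not GKM either, since the kernel of a root fixes a $\mathbb P^3$.
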